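\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\cont}{\mathfrak{c}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\suc}{\operatorname{succ}}
\newcommand{\restr}{{\upharpoonright}}
\newcommand{\forces}{\Vdash}
\newcommand{\sq}{\subseteq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Random clopen sets and a model with no magic set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Ciesielski and Shelah: it is
consistent that $\cont=\omega_2$, that all sets of fewer than $\cont$
reals are meager, and that each set of $\cont$ reals is mapped onto
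$[0,1]$ by a continuous function on $\real$. The hard step of the
original proof constructs a clopen set that splits a name for a new
real. We show that a clopen set chosen at random does this.

As a consequence of the theorem, ZFC does not prove that magic sets exist.
\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the following result of
K.~Ciesielski and S.~Shelah~\cite{CS}.

\begin{theorem}\label{main}
It is consistent with ZFC that $\cont=\omega_2$ and both of the following hold.
\begin{description}
\item[$(\star)$] If $X\sq\real$ and $|X|=\cont$, then $f[X]=[0,1]$ for some
continuous $f\colon\real\to\real$.
\item[$(\star\star)$] If $M\sq\real$ and $|M|<\cont$, then $M$ is meager.
\end{description}
\end{theorem}

The consistency of $(\star)$ alone is due to A.~W.~Miller~\cite{Mi}, who
verified it in the iterated Sacks model. Ciesielski and
J.~Pawlikowski~\cite{CP} later derived it from a covering axiom true in
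that model. P.~Corazza~\cite{Co} combined $(\star)$ with the statement
that all sets of size less than $\cont$ have strong measure zero.
Neither model satisfies $(\star\star)$.

The theorem was motivated by magic sets. A set $M\sq\real$ is
\emph{magic} if $f[M]\sq g[M]$ implies $f=g$ for all continuous nowhere
constant $f,g\colon\real\to\real$. It is a \emph{set of range uniqueness}
if $f[M]=g[M]$ implies $f=g$ for all such $f,g$. A.~Berarducci and
D.~Dikranjan~\cite{BD} obtained a magic set from the Continuum Hypothesis
(CH). By results of M.~R.~Burke and Ciesielski~\cite{BC}, a set of range
uniqueness is nonmeager and is not mapped onto $[0,1]$ by any continuous
function on $\real$. So, as observed in~\cite{CS}, Theorem~\ref{main} has
this consequence.

\begin{corollary}
Consistently, there are no sets of range uniqueness, and hence no magic sets.
\end{corollary}

We keep the plan of~\cite{CS}. A finitely branching tree forcing is
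iterated with countable support. Miller's argument and a fusion then
reduce $(\star)$ to a splitting lemma, Lemma~\ref{split} below. It says
that a new real can be forced into some clopen set, and also into its
complement, by two extensions that are close to a given condition on
finitely many coordinates. These reductions are not new, but we prove
them in Sections~\ref{s:thm} and~\ref{s:prop}.

The difficulty of~\cite{CS} lies in the splitting lemma. Its proof there
determines finite parts of several coordinates simultaneously, tags and
trims the resulting tree of possibilities, and selects disjoint sets of
values by counting. Our contribution is to replace all this by a stronger
statement with an easier proof: the real can be forced into \emph{almost
every} clopen set. Unlike the existence of one splitting set, this
statement passes down the iteration one coordinate at a time, by Fubini's
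theorem. No comparison between the sizes of different levels of the trees
is needed.

Several ingredients come from earlier work. The forcing is a variant of
the one in~\cite{CS}, and is of a kind studied in \cite{BJS,RS1}. The
orders $\leq_n$ are essentially those of~\cite{BS}. Uniform measures on
such trees occur in \cite[Section~4.4.3]{Za}, and Lemma~\ref{prune}(b) is
a version of a fact proved there. T.~Goto~\cite{Go} recently applied these
measures to bound the size of universally null sets in a closely related
model. Pruning nodes of small measure is a device found in~\cite{RS2}.
Our use of Fubini's theorem resembles the proofs that such forcings
preserve outer measure, for example \cite[Section~5]{BS}. No result of
these works is assumed below. We quote only the textbook facts on
iterations listed at the end of Section~\ref{s:pre}.

\section{Preliminaries}\label{s:pre}

For general notation see~\cite{BJ}. Unlike~\cite{CS}, we write $q\leq p$
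when $q$ is the stronger condition.

Let $T^\star=\{t\in\omega^{<\omega}\colon t(i)<2^{i(i+1)}\text{ for all }i<|t|\}$.
A \emph{tree} is a nonempty subset of $T^\star$ that is closed under
initial segments and has no maximal node. For a tree $T$ and $t\in T$,
let $[T]$ be the compact set of branches of $T$, let $T^t$ be the tree of
nodes of $T$ comparable with $t$, and let $\suc_T(t)$ be the set of
immediate successors of $t$ in $T$. The \emph{norm} of $t$ in $T$ is
\[
\|t\|_T=\frac{\log_2|\suc_T(t)|}{|t|+1}.
\]
Thus $0\leq\|t\|_T\leq\|t\|_{T^\star}=|t|$, and
\begin{equation}\label{norm}
|\suc_S(t)|\geq 2^{-|t|-1}|\suc_T(t)|\quad\text{implies}\quad
\|t\|_S\geq\|t\|_T-1.
\end{equation}
The forcing $\PP$ consists of the trees in which, for each $n<\omega$,
only finitely many nodes have norm less than $n$. It is ordered by inclusion.

For $T\in\PP$ and $l<\omega$, the trees $T^s$ with $s\in T\cap\omega^l$
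form a finite maximal antichain below $T$. The \emph{generic real} is the
common branch of the trees in the generic filter. If $S$ forces $T$ into
the generic filter, then $S\sq T$, because $S^s$ is incompatible with $T$
for $s\in S\setminus T$.

For $S,T\in\PP$ write $S\leq_n T$ if $S\sq T$ and
\[
\suc_S(s)=\suc_T(s)\quad\text{for all $s\in S$ with }\|s\|_S<n.
\]
These relations form a decreasing sequence of partial orders, and
$S\leq_nT$ implies that $S$ and $T$ agree up to level $n$. Suppose that
$T_{j+1}\leq_{n+j}T_j$ for all $j$. Each level of $T_j$ is then eventually
constant, so the \emph{fusion} $S=\bigcap_jT_j$ is a tree. A node of norm
less than $n+j$ in $S$ has the same successors in $S$ as in $T_j$. Hence
$S\in\PP$ and $S\leq_{n+j}T_j$ for all $j$.

Given $t\in T$, form a random branch of $T$ by starting at $t$ and
repeatedly moving to a uniformly chosen immediate successor. Let $\mu_t$
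be its distribution on $[T]$; the tree will be clear from the context.
Then $\mu_t$ is the average of the measures $\mu_s$ for $s\in\suc_T(t)$.

\begin{lemma}\label{prune}
Let $T\in\PP$ and let $K\sq[T]$ be closed.
\begin{enumerate}
\item[(a)] Suppose that all nodes of $T$ of length at least $k$ have norm
at least $n+1$, and that $\mu_t(K)\geq2^{-k}$ for all $t\in T\cap\omega^k$.
Then $[S]\sq K$ for some $S\leq_nT$.
\item[(b)] If $\mu_t(K)>0$ for some $t\in T$, then $[S]\sq K$ for some $S\leq T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put
\[
S=\{s\in T\colon \mu_{s\restr i}(K)\geq2^{-i}\text{ whenever }k\leq i\leq|s|\}.
\]
Then $S$ and $T$ agree up to level $k$. Let $s\in S$ have length
$i\geq k$, and let $\theta=|\suc_S(s)|/|\suc_T(s)|$. Averaging over the
successors of $s$ gives
\[
2^{-i}\leq\mu_s(K)\leq\theta+2^{-i-1}.
\]
So $\theta\geq2^{-i-1}$, and $\|s\|_S\geq\|s\|_T-1\geq n$ by~\eqref{norm}.
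Thus $S\in\PP$ and $S\leq_nT$. Every node of $S$ extends to a point of the
closed set $K$, so $[S]\sq K$.

(b) Take $k\geq|t|$ so large that $2^{-k}\leq\mu_t(K)$ and all norms from
level $k$ on are at least $1$. By averaging, $\mu_s(K)\geq2^{-k}$ for some
$s\in T\cap\omega^k$. Apply (a) to $T^s$ and $K\cap[T^s]$ with $n=0$.
\end{proof}

\begin{lemma}\label{read}
Let $T\in\PP$ and $n<\omega$, and let the sets $D_j\sq\PP$, $j<\omega$, be
open and dense below $T$. There is $S\leq_nT$ such that for each $j$ there
is $l$ with $S^s\in D_j$ for all $s\in S\cap\omega^l$.
\end{lemma}

\begin{proof}
The conclusion for a given $j$ is inherited by stronger conditions. So, by
fusion, it suffices to treat a single set $D$.

Call $t\in T$ \emph{good} if there is $R_t\in D$ with $R_t\leq_nT^t$.
Every $R\leq T$ contains a good node. Indeed, we may assume $R\in D$, and
then $R^t\in D$ and $R^t\leq_nT^t$ for all sufficiently long $t\in R$. By
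Lemma~\ref{prune}(b), the closed set of branches of $T$ that meet no good
node is null for every $\mu_t$.

Fix $k\geq1$ such that all norms in $T$ from level $k$ on are at least
$n+1$. For large $l$, the clopen set $K$ of branches that meet a good node
of length at most $l$ has $\mu_t(K)\geq1/2$ for all $t\in T\cap\omega^k$.
Lemma~\ref{prune}(a) gives $T'\leq_nT$ with $[T']\sq K$. Let $A$ be the
set of minimal good nodes lying in $T'$. Each branch of $T'$ meets $A$
exactly once, at a level at most $l$. Put $S=\bigcup_{t\in A}R_t$.
A proper initial segment of a member of $A$ has the same successors in $S$
as in $T'$. A node of $S$ extending $t\in A$ has the same successors in
$S$ as in $R_t$. Hence $S\in\PP$ and $S\leq_nT$. For $s\in S\cap\omega^l$
the tree $S^s$ is contained in some $R_t$, so it belongs to $D$.
\end{proof}

Fusion and Lemma~\ref{read} show that $\PP$ satisfies Axiom~A.

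Let $\PP_\alpha$, $\alpha\leq\omega_2$, be the countable support iteration
of $\PP$, and let $G_\alpha$ denote its generic filter. Outside its
support a condition takes the value $T^\star$. For finite $F\sq\alpha$,
write $q\leq_{F,n}p$ if $q\leq p$ and
$q\restr\xi\forces q(\xi)\leq_np(\xi)$ for all $\xi\in F$. We use the
following instances of general theorems on countable support iterations;
see \cite[Sections~5 and~7]{Ba}, \cite[1.5.10 and 7.1.3]{BJ} and
\cite[Chapter~III]{Sh}.
\begin{description}
\item[(I1)] Suppose that $p_{n+1}\leq_{F_n,n}p_n$ for all $n$, where the
finite sets $F_n$ increase and their union contains the support of every
$p_n$. Then the $p_n$ have a common extension.
\item[(I2)] If CH holds in $V$, then $\PP_{\omega_2}$ is proper and
$\omega_2$-cc, and CH holds in $V[G_\alpha]$ for $\alpha<\omega_2$. If
$\alpha\leq\omega_2$ has uncountable cofinality, then each real of
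$V[G_\alpha]$ lies in $V[G_\beta]$ for some $\beta<\alpha$.
\item[(I3)] For $\alpha<\omega_2$, the model $V[G_{\omega_2}]$ of (I2) is a
generic extension of $V[G_\alpha]$ by the iteration $\PP_{\omega_2}$ as
defined in $V[G_\alpha]$.
\end{description}

\section{Proof of the theorem}\label{s:thm}

Assume CH in $V$, and let $G$ be $\PP_{\omega_2}$-generic over $V$. Our
model is $V[G]$. By (I2) it has the same cardinals as $V$ and satisfies
$\cont\leq\omega_2$.

\begin{lemma}\label{meager}
$\PP$ forces that the ground model points of $\omega^\omega$ form a meager set.
\end{lemma}

\begin{proof}
Let $y\in\omega^\omega$ and $T\in\PP$. Choose $k$ such that all norms from
level $k$ on are at least $1$, and put
\[
S=\{t\in T\colon t(i)\neq y(i)\text{ whenever }k\leq i<|t|\}.
\]
Each node of $S$ keeps at least half of its successors, so $S\in\PP$
by~\eqref{norm}. By density, every ground model $y$ differs from the
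generic real $g$ at all but finitely many places. The set of all $y$ so
related to $g$ is meager.
\end{proof}

By (I2), a subset of $\omega^\omega$ of size at most $\omega_1$ in $V[G]$
is contained in some $V[G_\alpha]$ with $\alpha<\omega_2$. By
Lemma~\ref{meager} it is covered by a meager set coded in
$V[G_{\alpha+1}]$. As $\omega^\omega$ is homeomorphic to the irrationals,
all subsets of $\real$ of size at most $\omega_1$ are meager. This proves
both $\cont=\omega_2$ and $(\star\star)$.

We identify a continuous $f\colon2^\omega\to2^\omega$ with the sequence of
clopen sets $\{x\colon f(x)(i)=1\}$, $i<\omega$. In this way $f$ is a
real, and it has a meaning in every larger model. The next statement is
\cite[Proposition~3.3]{CS}. We prove it in Sections~\ref{s:prop}
and~\ref{s:split}.

\begin{proposition}\label{onto}
If $p\in\PP_{\omega_2}$ forces $\tau\in2^\omega\setminus V$, then there is
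a continuous $f\colon2^\omega\to2^\omega$ in $V$ such that, for each
$r\in2^\omega\cap V$, some $q\leq p$ forces $f(\tau)=r$.
\end{proposition}

Following Miller~\cite{Mi}, we deduce that $V[G]$ satisfies
\begin{description}
\item[$(\circ)$] each $X\sq2^\omega$ of size $\cont$ is mapped onto
$2^\omega$ by some continuous $f\colon2^\omega\to2^\omega$.
\end{description}
Suppose that $X\sq2^\omega$ admits no such map, and choose
$\Phi(f)\in2^\omega\setminus f[X]$ for each continuous $f$. We first find
$\alpha<\omega_2$ such that the restriction $\Phi_0$ of $\Phi$ to the
functions in $V[G_\alpha]$ belongs to $V[G_\alpha]$.

Work in $V$ with a name $\dot\Phi$. For each $\beta<\omega_2$ fix
$\omega_1$ many $\PP_\beta$-names that are forced to list the continuous
functions of $V[G_\beta]$. For each name $\dot f$ on this list and each
$i<\omega$, fix a maximal antichain deciding $\dot\Phi(\dot f)(i)$. By the
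chain condition, all the antichains chosen for $\beta$ lie in some
$\PP_{h(\beta)}$ with $h(\beta)<\omega_2$. Take $\alpha<\omega_2$ of
cofinality $\omega_1$ and closed under $h$. By (I2), each $f\in V[G_\alpha]$
is listed at some stage $\beta<\alpha$. The filter $G_\alpha$ meets the
corresponding antichains, and so determines $\Phi(f)$. Hence
$\Phi_0\in V[G_\alpha]$.

Now regard $V[G_\alpha]$ as the ground model, as (I3) allows. Let
$x\in2^\omega\setminus V[G_\alpha]$. Take a name $\tau$ for $x$ and a
condition $p$ in the generic filter forcing that $\tau$ is a new element
of $2^\omega$. Proposition~\ref{onto}, used with $r=\Phi_0(f)$, shows that
\[
\{q\colon q\forces f(\tau)=\Phi_0(f)\text{ for some continuous }f\in V[G_\alpha]\}
\]
is dense below $p$. This set belongs to $V[G_\alpha]$. So
$f(x)=\Phi(f)\notin f[X]$ for some $f$, and $x\notin X$. Therefore
$X\sq V[G_\alpha]$ and $|X|\leq\omega_1$, which proves $(\circ)$.

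It remains to pass from $(\circ)$ to $(\star)$. Let $X\sq\real$ have size
$\cont$. After a translation, $|X\cap[0,1]|=\cont$. Define
$\pi\colon2^\omega\to[0,1]$ by $\pi(y)=\sum_iy(i)2^{-i-1}$, and put
$Y=\pi^{-1}[X]$. By $(\circ)$, some continuous map
$(f_0,f_1)\colon2^\omega\to2^\omega\times2^\omega$ sends $Y$ onto
$2^\omega\times2^\omega$. Choose a fiber $K$ of $f_0$ that contains none of
the countably many eventually constant sequences. Then
$f_1[Y\cap K]=2^\omega$, and $\pi$ is one-to-one on the compact set $K$. So
$\pi\circ f_1\circ(\pi\restr K)^{-1}$ is continuous on $\pi[K]$ and maps
$X\cap\pi[K]$ onto $[0,1]$. By Tietze's theorem it extends to a continuous
$f\colon\real\to[0,1]$, and $f[X]=[0,1]$. Thus Theorem~\ref{main} follows
from Proposition~\ref{onto}.\qed

\section{Proof of Proposition~\ref{onto}: reduction to one splitting}\label{s:prop}

The proposition follows by repeated use of this form of
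\cite[Lemma~4.1]{CS}, which is proved in Section~\ref{s:split}.

\begin{lemma}\label{split}
Let $0<\alpha\leq\omega_2$, and let $p\in\PP_\alpha$ force
$\tau\in2^\omega\setminus V[G_\gamma]$ for every $\gamma<\alpha$. For each
finite $F\sq\alpha$ and $n<\omega$ there are a clopen $C\sq2^\omega$ and
$q_0,q_1\leq_{F,n}p$ such that $q_0\forces\tau\in C$ and
$q_1\forces\tau\notin C$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{onto}]
Let $\alpha$ be least such that some $p'\leq p$ forces $\tau\in V[G_\alpha]$.
Then $\alpha>0$. We may assume that $p'$ forces $\tau=\sigma$, where
$\sigma$ is a $\PP_\alpha$-name for an element of $2^\omega$. By
minimality, $p'$ forces $\sigma\notin V[G_\gamma]$ for all $\gamma<\alpha$.
This is a statement about $V[G_\alpha]$, so $p'\restr\alpha$ forces it too.

Starting with $q_\emptyset=p'\restr\alpha$, use Lemma~\ref{split}
recursively to choose $q_s\in\PP_\alpha$ and clopen sets $C_s$, for
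$s\in2^{<\omega}$, such that
\[
q_{s0},q_{s1}\leq_{F_{|s|},|s|}q_s,\qquad
q_{s0}\forces\sigma\in C_s,\qquad q_{s1}\forces\sigma\notin C_s.
\]
Here we enumerate the support of each $q_s$ when it is chosen, and $F_n$
consists of the first $n$ entries of each enumeration with $|s|\leq n$.
Define $f(x)\in2^\omega$ by the recursion
\[
f(x)(n)=0\quad\text{if and only if}\quad x\in C_{f(x)\restr n}.
\]
Then $f$ is continuous. Given $r\in2^\omega$, (I1) yields $q\in\PP_\alpha$
extending all $q_{r\restr n}$. By induction on $n$, the condition $q$
forces $f(\sigma)\restr n=r\restr n$. Hence
$q\cup p'\restr[\alpha,\omega_2)$ extends $p$ and forces $f(\tau)=r$.
\end{proof}

\section{Proof of Lemma~\ref{split}}\label{s:split}

For $u\in2^m$ let $[u]=\{x\in2^\omega\colon u\sq x\}$, and let $\CC_m$ be
the finite algebra generated by these sets. A uniformly random member of
$\CC_m$ includes each $[u]$ independently with probability $1/2$. For a
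family $E$ of clopen sets put
\[
d_m(E)=\frac{|E\cap\CC_m|}{|\CC_m|}.
\]
Call $E$ \emph{large} if $d_m(E)\to1$. A property holds for \emph{almost
all} $C$ if the clopen sets having it form a large family. Largeness is
absolute, and is preserved by supersets and finite intersections. A large
family contains some set together with its complement, since this holds as
soon as $d_m(E)>1/2$ for one $m$.

\begin{lemma}\label{step}
Let $p$ be a condition in a forcing $\QQ$, and let $\dot E$ be a name for
a family of clopen sets. Assume that either
\begin{enumerate}
\item[(i)] $p$ forces that $\dot E$ is large, or
\item[(ii)] for some name $\tau$, $p$ forces that
$\tau\in2^\omega\setminus V$ and $\dot E=\{C\colon\tau\in C\}$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(a)] For almost all $C$, some $q\leq p$ forces $C\in\dot E$.
\item[(b)] If $\QQ=\PP$ and $n<\omega$, then for almost all $C$ some
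$q\leq_np$ forces $C\in\dot E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $E'$ be the family of those $C$ that some $q\leq p$ forces into
$\dot E$. Then $p\forces\dot E\sq E'$, so in case (i) $E'$ is large by
absoluteness. In case (ii), let $N_m$ be the number of $u\in2^m$ such that
some $q\leq p$ forces $\tau\restr m=u$. The nondecreasing sequence $N_m$ is
unbounded. Otherwise these sequences $u$ would form a tree with finitely
many branches, all in $V$, and $\tau$ would be one of them. Every $C$ that
includes one of these sets $[u]$ lies in $E'$, so
$d_m(E')\geq1-2^{-N_m}\to1$.

(b) Write $T$ for $p$. Consider the following countably many names: the
finite sets $\dot E\cap\CC_m$; in case (i), for each $j$, the least integer
$\dot m_j$ such that $d_m(\dot E)\geq1-2^{-j}$ for all $m\geq\dot m_j$; and
in case (ii), the sequences $\tau\restr m$. By Lemma~\ref{read}, after
passing to a $\leq_n$-extension, we may assume that for each of these names
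there is $l$ such that all $T^s$ with $s\in T\cap\omega^l$ decide it.

For $y\in[T]$ and clopen $C\sq2^\omega$ put
\[
E_y=\{C\colon T^{y\restr l}\forces C\in\dot E\text{ for some }l\},\qquad
K_C=\{y\in[T]\colon C\in E_y\}.
\]
Since ``$C\in\dot E$'' is decided at some level of $T$, the set $K_C$ is
clopen in $[T]$, and every $S\leq T$ with $[S]\sq K_C$ forces $C\in\dot E$.
It suffices to show that, for each $t\in T$,
\begin{equation}\label{quarter}
\mu_t(K_C)\geq1/4\quad\text{for almost all }C.
\end{equation}
Indeed, fix $k\geq2$ such that all norms in $T$ from level $k$ on are at
least $n+1$. Almost all $C$ then satisfy the inequality for all of the
finitely many $t\in T\cap\omega^k$, and for those $C$
Lemma~\ref{prune}(a) applies to $K_C$.

In case (i) every $E_y$ is large: if $m$ is at least the value given to
$\dot m_j$ along $y$, then $d_m(E_y)\geq1-2^{-j}$. By Fubini's theorem and
bounded convergence,
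\[
\frac1{|\CC_m|}\sum_{C\in\CC_m}\mu_t(K_C)=\int d_m(E_y)\,d\mu_t(y)
\longrightarrow1.
\]
As $\mu_t(K_C)\leq1$ for all $C$, this implies~\eqref{quarter}.

In case (ii), the values given to the names $\tau\restr m$ along the
branches define a continuous $h\colon[T]\to2^\omega$ with $K_C=h^{-1}[C]$.
If $h$ were constant on $[S]$ for some $S\leq T$, then $S$ would force
$\tau\in V$. So by Lemma~\ref{prune}(b) the image $\nu$ of $\mu_t$ under $h$
vanishes on points. By compactness,
$\varepsilon_m=\max_{u\in2^m}\nu([u])$ tends to $0$. For a random
$C\in\CC_m$, the quantity $\mu_t(K_C)=\nu(C)$ has mean $1/2$ and variance
\[
\frac14\sum_{u\in2^m}\nu([u])^2\leq\frac{\varepsilon_m}4.
\]
By Chebyshev's inequality it is less than $1/4$ with probability at most
$4\varepsilon_m$. Again \eqref{quarter} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{split}]
For $\gamma\leq\alpha$ and clopen $C$ define, in $V$,
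\[
W_\gamma(C)=\{q\in\PP_\alpha\colon q\leq_{F\setminus\gamma,\,n}p
\text{ and }q\forces\tau\in C\}.
\]
Let $\dot E_\gamma$ be a $\PP_\gamma$-name for
\[
E_\gamma=\{C\colon q\restr\gamma\in G_\gamma\text{ for some }q\in W_\gamma(C)\}.
\]
Then $p$ forces $\dot E_\alpha=\{C\colon\tau\in C\}$, while $E_0$ consists
of those $C$ for which some $q\leq_{F,n}p$ forces $\tau\in C$. We show that
$E_0$ is large. It then contains two complementary sets, as required.

Let $Z=\{0,\alpha\}\cup F\cup\{\xi+1\colon\xi\in F\}$. By downward induction
on the finitely many $\gamma\in Z\setminus\{\alpha\}$ we prove that
\[
p\restr\gamma\forces\text{``$\dot E_\gamma$ is large.''}
\]
Let $\delta$ be the next element of $Z$ above $\gamma$. Work in
$V[G_\gamma]$, where $p\restr\gamma\in G_\gamma$, and consider the quotient
forcing $\PP_\delta/G_\gamma$. Over this model, $p\restr\delta$ and
$\dot E_\delta$ satisfy the hypothesis of Lemma~\ref{step}. If
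$\delta<\alpha$, then (i) holds by induction. If $\delta=\alpha$, then (ii)
holds because $p$ forces $\tau\notin V[G_\gamma]$.

Suppose first that $\gamma\notin F$. Then
$F\setminus\gamma=F\setminus\delta$, so $W_\gamma(C)=W_\delta(C)$ for all
$C$, and the quotient forces $\dot E_\delta\sq E_\gamma$. By
Lemma~\ref{step}(a), $E_\gamma$ is large.

Suppose now that $\gamma\in F$. Then $\delta=\gamma+1$, and we are forcing
with $\PP$ below the value $T$ of $p(\gamma)$. By Lemma~\ref{step}(b), it
suffices to show that $C\in E_\gamma$ whenever some $S\leq_nT$ forces
$C\in\dot E_{\gamma+1}$.

By Lemma~\ref{read} we may assume that $S$ decides a witness at some level
$l$. That is, for each $s\in A=S\cap\omega^l$ there is
$q_s\in W_{\gamma+1}(C)$ such that $S^s$ forces
$q_s\restr(\gamma+1)\in G_{\gamma+1}$. Then $q_s\restr\gamma\in G_\gamma$,
and $S^s$ is contained in the value of $q_s(\gamma)$. The family
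$\langle q_s\colon s\in A\rangle$ is finite, so it belongs to $V$. Choose a
name $\dot S$ for $S$, and $r\in G_\gamma$ extending all $q_s\restr\gamma$,
such that $r$ forces
\[
\dot S\leq_np(\gamma),\qquad\dot S\cap\omega^l=A,\qquad
\dot S^s\sq q_s(\gamma)\ \text{ for all }s\in A.
\]
In $V$, define $q\in\PP_\alpha$ as follows. Put $q\restr\gamma=r$ and
$q(\gamma)=\dot S$. For $\xi>\gamma$ in the support of some $q_s$, let
$q(\xi)$ be a name that equals $q_s(\xi)$ whenever the $\gamma$th generic
real extends $s\in A$. The remaining coordinates are trivial.

Let $q^{(s)}$ be $q$ with $\dot S$ replaced by $\dot S^s$. Then
$q^{(s)}\leq q_s$. For $\gamma<\xi\leq\alpha$, the conditions
$q^{(s)}\restr\xi$, $s\in A$, form a maximal antichain below $q\restr\xi$.
When $\xi<\alpha$, each of them forces $q(\xi)=q_s(\xi)\leq p(\xi)$, with
$\leq_n$ in place of $\leq$ if $\xi\in F$. When $\xi=\alpha$, each of them
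forces $\tau\in C$. Since also $r\leq p\restr\gamma$ and
$r\forces q(\gamma)\leq_np(\gamma)$, we get $q\in W_\gamma(C)$. Finally
$q\restr\gamma=r\in G_\gamma$, so $C\in E_\gamma$. This completes the
induction, and with it the proof of Theorem~\ref{main}.
\end{proof}

\begin{remark}
The argument also applies to the original model of~\cite{CS}. There a node
of length $i$ has norm $\log_{b_i}\log_{b_i}|\suc_T(t)|\leq i$, where
$b_i\geq i+2$; negative norms may be replaced by $0$. We used \eqref{norm}
only at nodes of norm $x\geq1$. At such nodes it holds for that norm as
well, because for $b=b_i$ we have
$b^{b^x}/b^{b^{x-1}}\geq b^{b-1}\geq2^{i+1}$.
\end{remark}

\end{document}
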